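# Growing weighted and critical dimer coverings in Rydberg atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by efforts to create dimer liquids with cold atoms, we construct exact circuits for Rokhsar-Kivelson states in which different coverings carry different weights. A recent protocol grows the uniform kagome state, which has zero correlation length, in a time proportional to the linear size $L$. We achieve the same scaling for arbitrary unfrustrated weights, including those at the transition from the spin liquid to a valence bond crystal. We first treat a single triangle, and then show that two rounds of local rotations enlarge a whole patch by one row. A companion circuit creates the critical Rokhsar-Kivelson state of the $L\times L$ square lattice with $L-1$ layers of plaquette gates. We prove that linear depth is necessary in both cases.

## I. Introduction

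Rokhsar-Kivelson states are coherent superpositions of dimer coverings [1]. On the kagome lattice the uniform superposition is a $\mathbb Z_2$ spin liquid [2], whose signatures have been seen in Rydberg arrays [3]. Wang and Mueller recently showed how to grow this state on a cylinder, one annular strip at a time [4]. For an $L\times L$ system their protocol takes $O(L)$ steps, which is the best possible scaling for local gates [5].

That protocol chooses each new dimer by looking only at its neighbors. This works because, with uniform weights, all allowed patterns on the growth front have equally many completions. With nonuniform weights the required conditional probabilities generally depend on the entire front. The same difficulty arises for uniform weights on the square and honeycomb lattices, whose critical states are the targets of recent experiments [6,7].

Here we remove this restriction without changing the scaling. We update the whole patch at every step, so that the weights evolve as it grows. We count time in *rounds*. A round consists of gates on at most six nearby atoms, and two gates may share an atom only if it is a control for both. Any round splits into a bounded number of layers of disjoint gates. Our results are as follows.

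1. **Kagome lattice.** For any position-dependent unfrustrated weights (defined in Sec. II), the Rokhsar-Kivelson state on a triangular patch of side $n$ can be prepared in $4n+3$ rounds, with $n+1$ ancillas. On a rectangle or cylinder whose larger dimension is $L$, it can be prepared in $O(L)$ rounds using $O(L^2)$ atoms in a plane.
2. **Square and honeycomb lattices.** For any positive weights, the state on an $L\times L$ square ($L$ even) can be prepared with $L-1$ layers of plaquette gates. The state on a hexagonal honeycomb patch of side $a$ can be prepared with $3a-1$ layers.
3. **Optimality.** When all couplings are finite and nonzero, exact preparation of the kagome state with local gates requires $\Omega(L)$ rounds. The square lattice requires at least $L/4-3/2$ plaquette layers.

All of our circuits are exact and unitary, and use no measurements. The first result includes the uniform state as a special case. It also prepares the Ising projected entangled pair state [8] and the deformed toric code [9] at every temperature, including the critical one.

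Several other routes to such states are known. Sequential circuits have linear depth, but require an isometric tensor network [10]. Liu, Shtengel and Pollmann found a phase transition within that class, whose critical point has diffusive correlations along one direction [11]. Feldmeier et al. gave a measurement-based protocol for frustration-free states, including the square lattice dimer state [12]. Its depth is governed by the inverse gap, which there is of order $L^2$. One can also compute conditional probabilities from Pfaffians and load them as amplitudes [13], at the cost of reversible arithmetic on large registers. Nonlocal gates prepare toric-code-type states in logarithmic depth [14], and can gauge any symmetric input state equally quickly [15], but that input must be supplied. We know of no earlier exact local circuit of linear depth for the critical states treated here.

Our construction combines existing ingredients. Swingle, McGreevy and Xu observed that a local identity between Boltzmann weights defines a local unitary between the corresponding quantum states [16]. They obtained an exact circuit for the Ising chain, but had to truncate in two dimensions. We avoid truncation by using two classical recursions that close exactly. One is the star-triangle evolution of Hilhorst, Schick and van Leeuwen [17,18]. The other is the domino shuffle of Elkies, Kuperberg, Larsen and Propp [19], in Propp's weighted form [20]. What is new is their coherent implementation and the resulting depth bounds.

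Section II defines the states, and Sec. III treats a single triangle. Section IV gives the kagome protocol, and Sec. V the square and honeycomb protocol. Section VI proves the lower bounds, and Sec. VII is a summary. Appendix A constructs two planar embeddings, and Appendix B discusses gate realization and numerical precision.

## II. Weighted dimer configurations on the kagome lattice

We build the kagome lattice from a piece $\Gamma$ of the triangular lattice. A kagome site sits at the midpoint of each edge $e$ of $\Gamma$, and the three sites of each triangle $\Delta$ are joined by bonds. Each bond holds one atom, whose state $|1\rangle$ represents a dimer. In a covering, every interior site is touched by exactly one dimer, and every boundary site by at most one.

We consider two shapes. The triangular patch $T_n$ has vertices $(i,j)$ with $i,j\ge0$ and $i+j\le n$, and edges along $(1,0)$, $(0,1)$ and $(1,-1)$. The second shape is an $\ell\times k$ square grid with one diagonal in each square, where $\ell\ge2$ and $k\ge3$. It may be open or periodic in the second direction. The periodic version describes both the YC and XC cylinders of Ref. [4].

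We use the arrow representation [2,21]. Let $\nu_{\Delta e}(D)=1$ if the covering $D$ has a dimer in $\Delta$ touching site $e$, and $\nu_{\Delta e}(D)=0$ otherwise. A triangle holds at most one dimer, so its four states correspond to the four triples $(\nu_{\Delta e})_e$ with even sum. At an interior site the two values of $\nu$ add to one. Fixing a reference covering $D_0$, we define

$$\eta_e=\nu_{\Delta e}(D)\oplus\nu_{\Delta e}(D_0),\tag{1}$$

which is the same for either triangle containing $e$. This maps coverings one-to-one onto the labelings $\eta$ that have even sum around every triangle.

If the sum is even around every closed loop, we write $D\sim D_0$. On a planar patch this always holds. On a cylinder it says that $D$ lies in the topological sector of $D_0$. For these coverings $\eta_{uv}=\sigma_u\oplus\sigma_v$, where the spins $\sigma_v\in\{0,1\}$ live on the vertices of $\Gamma$ and are unique up to a global flip. The dimer state of a triangle is then a function of its three corner spins.

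Now give each bond $b$ a weight $w_b>0$, and each covering the weight $\prod_{b\in D}w_b$. Within a triangle, let $w$ be the weight of the bond that avoids $e$, let $w',w''$ be the other two, and set $a_{\Delta e}=\sqrt{w'w''/w}$. The bond joining $e$ to $e'$ has weight $a_{\Delta e}a_{\Delta e'}$. Relative to $D_0$, the weight of $D$ is therefore $\prod_e x_e^{\eta_e}$, where

$$x_e=\prod_{\Delta\ni e}a_{\Delta e}^{\,1-2\nu_{\Delta e}(D_0)}.\tag{2}$$

Our target is

$$|\Psi_x\rangle\propto\sum_{D\sim D_0}\ \prod_e x_e^{\eta_e/2}\,|D\rangle .\tag{3}$$

We call the weights *unfrustrated* if every $x_e\le1$. We also allow $x_e=0$, with $0^0=1$. This freezes the arrow at $e$, and can be used to impose a fixed edge pattern.

Setting $x_e=1$ everywhere gives the uniform state. Another example is a pinning field, with arbitrary $w_b\ge1$ on the dimers of $D_0$ and $w_b=1$ elsewhere. A triangle containing a pinned bond $b$ then contributes $w_b^{-1/2}$ to each of its three $x_e$, so these weights are unfrustrated.

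In terms of spins, Eq. (3) corresponds to

$$|\Phi_x\rangle\propto\sum_\sigma\prod_{\langle uv\rangle}x_{uv}^{(\sigma_u\oplus\sigma_v)/2}\,|\sigma\rangle .\tag{4}$$

Its squared amplitudes are the Boltzmann weights of an Ising ferromagnet with $x_e=e^{-2J_e}$. For constant $x$, the state (3) interpolates between the spin liquid at $x=1$ and the crystal $D_0$ at $x=0$. It passes through a critical point with power-law correlations [9] at $x=1/\sqrt3$ [22].

## III. Single Triangle Limit

Consider three spins with Boltzmann weight

$$B_x(\sigma)=x_1^{\sigma_2\oplus\sigma_3}\,x_2^{\sigma_3\oplus\sigma_1}\,x_3^{\sigma_1\oplus\sigma_2}.$$

We compare it with a star, in which the three spins couple only to a central spin $\tau$:

$$S_y(\sigma)=\sum_{\tau=0,1}\ \prod_{i=1}^3y_i^{\tau\oplus\sigma_i}.$$

We need the classical star-triangle relation on the closed range of ferromagnetic couplings: *for every $y\in[0,1]^3$ there is an $x\in[0,1]^3$ with $B_x\propto S_y$, and conversely.*

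Both weights are invariant under a global flip, so it suffices to compare the cost of flipping one spin of an aligned triple. This gives the condition

$$x_2x_3=\rho_1(y)\equiv\frac{y_1+y_2y_3}{1+y_1y_2y_3},\tag{5}$$

and its cyclic permutations. If at most one $y_i$ vanishes, all $\rho_i$ are positive. A solution is then $x=F(y)$, where $F_1=\sqrt{\rho_2\rho_3/\rho_1}$ and cyclically. It lies in $[0,1]^3$ because

$$\rho_1-\rho_2\rho_3=\frac{y_1(1-y_2^2)(1-y_3^2)}{(1+y_1y_2y_3)^2}\ge0 .$$

If two vanish, say $y_1=y_2=0$, we instead take $F(y)=(1,y_3,0)$.

For the converse, let $s_i=(-1)^{\sigma_i}$ and $x^*=(1-x)/(1+x)$. The map $x\mapsto x^*$ is an involution of $[0,1]$, and $x^{\sigma_i\oplus\sigma_j}\propto1+x^*s_is_j$. Expanding the products gives

$$B_x\propto1+\sum_{\rm cyc}\rho_1(x^*)\,s_2s_3,\qquad S_y\propto1+\sum_{\rm cyc}y_2^*y_3^*\,s_2s_3 .$$

Matching these is again Eq. (5), now for the starred variables. It is solved by

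$$y=F(x^*)^*\in[0,1]^3.\tag{6}$$

This suggests how to create $|\Phi_x\rangle$ on one triangle. We put $\tau$ in $|+\rangle$, and rotate each $\sigma_i$ by an angle that depends on $\tau$, producing the state of the star. We cannot discard $\tau$, since that would destroy the coherence. However, its wavefunction given the three $\sigma_i$ is known, so one more controlled rotation returns it to $|0\rangle$. The general protocol performs these two operations everywhere at once.

## IV. State Creation

### A. Gates

Our basic gate has one target and up to three controls $c_i$, with couplings $y_i\in[0,1]$. It is a controlled rotation that acts as

$$R\,|c\rangle|0\rangle=|c\rangle\big(\sqrt{p_0}\,|0\rangle+\sqrt{p_1}\,|1\rangle\big),\qquad p_t=\frac{\prod_iy_i^{t\oplus c_i}}{\sum_{t'}\prod_iy_i^{t'\oplus c_i}}.\tag{7}$$

If the denominator vanishes we set $p_0=p_1=1/2$. Such control patterns will always have zero amplitude.

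Suppose the spins of an Ising model form two sets, $\sigma$ and $\tau$. All couplings run between the sets, with at most three at each spin. Let $P(\sigma,\tau)$ be the Boltzmann distribution, with marginals $P(\sigma)$ and $P(\tau)$. Let $\mathcal R_\sigma$ be the round in which each $\sigma$ spin is the target of a gate (7) controlled by its neighbors, and define $\mathcal R_\tau$ likewise.

Given one set of spins, those in the other set are independent, with the probabilities in Eq. (7). Hence

$$\mathcal R_\sigma\sum_\tau\sqrt{P(\tau)}\,|0\rangle|\tau\rangle=\sum_{\sigma,\tau}\sqrt{P(\sigma,\tau)}\,|\sigma\rangle|\tau\rangle=\mathcal R_\tau\sum_\sigma\sqrt{P(\sigma)}\,|\sigma\rangle|0\rangle .\tag{8}$$

The two rounds $\mathcal R_\tau^\dagger\mathcal R_\sigma$ therefore convert the coherent state of one marginal into that of the other, and leave the $\tau$ atoms in $|0\rangle$.

### B. State creation for triangular patches

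We first compute the couplings classically, working downward from $x^{(n)}=x$. Suppose $x^{(m)}\in[0,1]$ is given on the edges of $T_m$, with $m\ge1$. Each edge belongs to exactly one upward triangle

$$\Delta_{ij}=\{(i,j),\,(i+1,j),\,(i,j+1)\},\qquad(i,j)\in T_{m-1}.$$

Using Eq. (6), we replace each $\Delta_{ij}$ by a star with central spin $\tau_{ij}$. This defines a model $P_m(\sigma,\tau)$ on a honeycomb lattice, whose $\sigma$ marginal is the Ising model $x^{(m)}$.

To find its $\tau$ marginal we sum over each $\sigma_{ij}$. The neighbors of this spin are those of $\tau_{ij}$, $\tau_{i-1,j}$ and $\tau_{i,j-1}$ that exist. They are mutually adjacent in $T_{m-1}$, and there are three cases:

- Three neighbors give a triangle with couplings $F(y)$.
- Two neighbors give a single edge with coupling $(y+y')/(1+yy')\in[0,1]$.
- One neighbor gives a constant.

Each edge of $T_{m-1}$ arises exactly once. The edge from $(i,j)$ to $(i+1,j)$ comes from $\sigma_{i+1,j}$, the edge from $(i,j)$ to $(i,j+1)$ comes from $\sigma_{i,j+1}$, and the edge from $(i+1,j)$ to $(i,j+1)$ comes from $\sigma_{i+1,j+1}$. The $\tau$ marginal is therefore a nearest-neighbor ferromagnet on $T_{m-1}$, and we call its couplings $x^{(m-1)}$. This is the recursion of Ref. [17]. It ends at $T_0$, a single free spin, after $O(n^3)$ arithmetic operations and square roots.

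The quantum protocol runs the recursion backward. It stores the spins in the same atoms that will later represent the dimers. For $(i,j)\in T_{n-1}$, we label two of the three atoms in $\Delta_{ij}$ as $A_{ij}$ and $B_{ij}$. For $i+j=n$ we supply an ancilla $A_{ij}$, which makes $n+1$ ancillas in all. The spins of $T_m$ are kept in the $A$ atoms when $n-m$ is even, and in the $B$ atoms when it is odd.

Starting with every atom in $|0\rangle$, we perform five steps.

1. **Seed.** Apply a Hadamard gate to the atom representing $T_0$.
2. **Grow.** For $m=1,\dots,n$, apply $\mathcal R_\sigma$ and then $\mathcal R_\tau^\dagger$ for the model $P_m$. By Eq. (8) this takes $|\Phi_{x^{(m-1)}}\rangle$ to $|\Phi_{x^{(m)}}\rangle$. At the end the $A$ atoms hold $|\Phi_x\rangle$, and all other atoms are in $|0\rangle$.
3. **Fill the downward triangles.** In a single round, write the dimer state of each downward triangle into its three atoms, controlled by its three corner spins.
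4. **Fill the upward triangles.** For $r=0,\dots,n-1$, act on all $\Delta_{ij}$ with $i+j=r$. The three atoms are in the state $|\sigma_{ij},0,0\rangle$, and we map them to the dimer state of $\Delta_{ij}$. The controls are $\sigma_{i+1,j}$ and $\sigma_{i,j+1}$, which have not yet been overwritten. For fixed controls, the two values of $\sigma_{ij}$ give different dimer states, so this map extends to a permutation of basis states.
5. **Erase the ancillas.** For $i=n,\dots,1$ and $j=n-i$, add $\sigma_{i-1,j+1}\oplus\eta_e$ to the ancilla $A_{ij}$. Here $e$ is the edge joining these two vertices, and $\eta_e$ is read from the dimers in $\Delta_{i-1,j}$. This resets $A_{ij}$ to $|0\rangle$.

Only $\sigma_{0n}$ remains. Spin configurations are in one-to-one correspondence with pairs $(D,\sigma_{0n})$, and the amplitude depends only on $D$. The state is therefore $|\Psi_x\rangle\otimes|+\rangle$, and a final Hadamard gate resets the last ancilla. The total number of rounds is

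$$1+2n+1+n+n+1=4n+3 .$$

The geometry of the circuit does not depend on the couplings. Changing $x$ changes only the rotation angles in step 2, so the critical point costs no more than any other.

### C. State creation for rectangles and cylinders

Let $L=\max(\ell,k)$. Appendix A draws $\Gamma$ on a planar square grid of side $s=O(L)$. Each vertex $v$ becomes a connected set $C_v$ of $O(L)$ grid points. These sets are disjoint, and each edge $uv$ is represented by one grid edge joining $C_u$ to $C_v$.

The grid is a subgraph of $T_{2s}$. We assign coupling $0$ to a spanning tree of each $C_v$, coupling $x_{uv}$ to the edge representing $uv$, and coupling $1$ to every other edge of $T_{2s}$. The resulting Ising state is $|\Phi_x\rangle$ with $\sigma_v$ copied across $C_v$, together with a $|+\rangle$ at every unused point.

With a constant number of atoms per grid point, we proceed as follows.

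1. Create this state using steps 1 and 2 of Sec. IV B.
2. Reset the unused points with Hadamard gates. In each $C_v$, remove all copies but one with CNOT gates, working from the leaves of the tree to its root.
3. Move the remaining spins to their final positions. Any permutation of a square grid of side $s$ can be carried out in at most $3s$ layers of nearest-neighbor swaps [23]. For a cylinder we use a flattened layout, with the columns ordered as $1,k,2,k-1,\dots$, so that neighbors in $\Gamma$ are a bounded distance apart.
4. Write the dimer state of every triangle into three fresh atoms, controlled by its corner spins.
5. Choose a tree of shortest paths from a root of $\Gamma$. In order of decreasing distance from the root, erase each spin using its parent and the value of $\eta$ on the edge between them. As before, the root is left in $|+\rangle$ and can be reset.

Each step takes $O(L)$ rounds. The output is exactly $|\Psi_x\rangle$, and all ancillas return to $|0\rangle$. The atoms never need to leave the plane, and no long-range gate is needed to close the cylinder.

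Stopping after step 3 gives $|\Phi_x\rangle$. Setting $x_e=1$ on the diagonals makes this the square lattice Ising state of Ref. [8]. If step 4 instead writes the variables $\eta_e$, we obtain the deformed toric code of Ref. [9] on a plane or cylinder.

## V. Square and Honeycomb Lattices

On these lattices the growth can act directly on the dimers. The Aztec diamond $\mathcal A_n$ is the part of the square lattice formed by the half-integer points $(p,q)$ with $|p|+|q|\le n$. We place one atom on each bond. For positive weights the target is

$$|\Omega_w\rangle=\sum_M\ \prod_{b\in M}\sqrt{w_b}\;|M\rangle ,$$

up to normalization, where $M$ runs over coverings that touch every vertex exactly once.

The *cells* of $\mathcal A_n$ are the plaquettes centered at integer points $(u,v)$ with $|u|+|v|\le n-1$ and $u+v\equiv n-1\pmod2$. They form one color of a checkerboard, and every bond of $\mathcal A_n$ lies in exactly one cell. Each *inner* vertex, meaning a vertex of $\mathcal A_{n-1}$, lies in two cells. Each remaining *outer* vertex lies in one.

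Number the bonds of a cell cyclically modulo 4, and let $W=w_1w_3+w_2w_4$. We write $|\varnothing\rangle$ for the empty cell, $|i\rangle$ for a single dimer on bond $i$, and

$$|{\rm res}\rangle=\frac{\sqrt{w_1w_3}\,|1,3\rangle+\sqrt{w_2w_4}\,|2,4\rangle}{\sqrt W}$$

for a resonating pair. These six states are orthonormal. The plaquette gate $U$ exchanges them in pairs,

$$|\varnothing\rangle\leftrightarrow|{\rm res}\rangle,\qquad|i\rangle\leftrightarrow|i+2\rangle ,\tag{9}$$

and acts as the identity on their orthogonal complement. Following Ref. [20], we define new weights $w'_i=w_{i+2}/W$ in each cell, and restrict them to $\mathcal A_{n-1}$.

We claim that one layer of these gates takes $|\Omega_{w'}\rangle$ on $\mathcal A_{n-1}$, with all other atoms in $|0\rangle$, to $|\Omega_w\rangle$ on $\mathcal A_n$.

To see this, let $S_c$ be the set of corners of cell $c$ that are covered by dimers lying in $c$. This set is empty, or the two ends of a bond, or all four corners. Define the corresponding vectors

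$$\phi_w(S_c)=|\varnothing\rangle,\qquad\sqrt{w_i}\,|i\rangle,\qquad\sqrt W\,|{\rm res}\rangle .$$

Then $|\Omega_w\rangle=\sum_S\bigotimes_c\phi_w(S_c)$, where the sum is over families in which every vertex belongs to exactly one $S_c$. The state $|\Omega_{w'}\rangle$ has the same form. Its families contain every inner vertex once, and no outer vertex.

Replacing each $S_c$ by its complement $\bar S_c$ within the cell exchanges these two conditions. Moreover, the three types of vector for the new weights are

$$\phi_{w'}=|\varnothing\rangle,\qquad\sqrt{w_i/W}\;|i+2\rangle,\qquad W^{-1/2}|{\rm res}\rangle .$$

In every case Eq. (9) gives

$$U\,\phi_{w'}(\bar S_c)=W^{-1/2}\,\phi_w(S_c).\tag{10}$$

The prefactor does not depend on $S_c$. Multiplying over cells and summing over families proves the claim.

Since $\mathcal A_0$ is empty, $n$ layers of disjoint gates prepare $|\Omega_w\rangle$ from the vacuum, with no ancillas. After each layer the atoms are in a superposition of valid coverings of a smaller diamond.

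Zero weights are also allowed, provided some covering has positive weight. We replace each zero by $\delta>0$ and let $\delta\to0$. The recursion involves only sums, products and quotients of positive quantities, so it suffices to track the leading power of $\delta$ in each weight, together with its coefficient. Every ratio $w_1w_3/W$ has a limit, and hence so does every gate. By continuity the limiting circuit prepares the limiting state.

We can therefore treat any subgraph $H$ of $\mathcal A_n$ whose complementary vertices have a covering $M_0$. Giving weight zero to every bond outside $H\cup M_0$ produces the Rokhsar-Kivelson state of $H$, multiplied by the product state $|M_0\rangle$.

For even $L$, the $L\times L$ square sits at the center of $\mathcal A_{L-1}$ [20]. The regions above and below it consist of rows of even length, and those to its left and right consist of columns of even length. These supply $M_0$. The square is thus prepared with $L-1$ layers, using fewer than twice the number of atoms it contains. Appendix A places the honeycomb hexagon of side $a$ inside $\mathcal A_{3a-1}$.

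## VI. Limits on the Depth

Suppose a local circuit acts on a product state, with any number of ancillas. If the backward light cones of two observables do not meet, the observables are uncorrelated. To bound the depth of exact preparation, it is therefore enough to find a nonzero correlation at a distance of order $L$.

### A. Kagome lattice

Assume $0<x_e<1$ on every edge. For $e=uv$, the observable $s_e\equiv(-1)^{\eta_e}=s_us_v$ is determined by the atoms of a single triangle. We show that $s_e$ and $s_f$ are positively correlated for any two disjoint edges.

Following Ginibre [24], introduce a second copy of the Ising model, with spins $s_vt_v$. Writing $Z$ for the partition function,

$$\langle s_es_f\rangle-\langle s_e\rangle\langle s_f\rangle=\frac1{Z^2}\sum_t(1-t_f)\sum_ss_es_f\prod_g e^{J_g(1+t_g)s_g},\tag{11}$$

where $g$ runs over edges and $t_g$ is the product of $t$ at the two ends of $g$.

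Expand each exponential as $\cosh+\,s_g\sinh$. Every term of the inner sum is then nonnegative. That sum is strictly positive if some set of edges with $t_g=1$ has odd degree exactly at the four endpoints of $e$ and $f$.

Since $\Gamma$ is 2-connected, Menger's theorem provides two vertex-disjoint paths from the ends of $e$ to the ends of $f$. Choose $t=1$ on one path and $t=-1$ on the other. The two paths form the required edge set, and $t_f=-1$. Equation (11) is thus strictly positive. Taking $e$ and $f$ a distance of order $L$ apart shows that $\Omega(L)$ rounds are needed.

### B. Square lattice

Take $L\ge8$ even, with any positive weights. Let $n_c$ be the occupation of the vertical bond that crosses the horizontal midline in column $c$. The upper half of the square has equally many sites on each sublattice, so every covering satisfies

$$\sum_{c=1}^L(-1)^cn_c=0 .\tag{12}$$

Let $h$ be the smallest even integer exceeding $L/4$. Let $E_1$ be the event that, among the first $h$ columns, exactly the even ones have $n_c=1$. Let $E_2$ be the same event for the last $h$ columns.

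Each event has positive probability. To see this, decompose the square into concentric rings. Ring $c$ has two coverings, one with $n_c=n_{L+1-c}=0$ and one with $n_c=n_{L+1-c}=1$, and the rings can be chosen independently.

The two events cannot occur together. They would contribute $h$ to Eq. (12), while the middle columns can cancel at most $L/2-h<h$.

The events are therefore correlated, although their columns are separated by $L+1-2h\ge L/2-3$. A layer of plaquette gates widens a light cone by at most one column on each side. At least $L/4-3/2$ layers are required, so the circuit of Sec. V is asymptotically within a factor of four of optimal.

## VII. Summary

We have given exact local circuits of linear depth for weighted Rokhsar-Kivelson states. They cover every unfrustrated kagome weighting on the patches and cylinders of Sec. II, as well as arbitrary positive weights on squares and honeycomb hexagons. The linear scaling of Ref. [4] thus extends from a state with zero correlation length to a family containing spin liquids, crystals and the critical points between them. For critical states it also lies below the inverse-gap time of Ref. [12].

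This generality has a price. Our circuits contain $O(L^3)$ gates, whereas the uniform state needs only $O(L^2)$, and on cylinders we use $O(L^2)$ ancillas. For the uniform state alone, the protocol of Ref. [4] remains the cheaper one.

We have not treated tori or frustrated weights. With frustration, the star-triangle evolution generates complex couplings [18], and Eq. (7) no longer defines probabilities. Whether linear depth suffices in those cases remains open.

## Appendix A: Construction of planar embeddings

**Rectangles and cylinders.** Represent vertex $(r,c)$ of $\Gamma$ by the $3\times3$ block of grid points centered at $(6r,6c)$. Join neighboring blocks along their center lines. Draw each diagonal as a staircase between the facing corners of two blocks, staying inside its own square. This handles a rectangle, or a cylinder cut open between columns $k$ and $1$.

The cut severs at most $2\ell-1$ edges. They do not cross on the cylinder, so their ends appear in the same order along both sides of the cut. A vertex has at most three such edges, and these can leave its block through three different points. We lead them around one end of the rectangle as nested U-shaped paths, with the edge nearest that end innermost.

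The paths are disjoint, have length $O(\ell+k)$, and fit in a box of side $O(\ell+k)$. We assign the interior of every path to one of its endpoints. The set $C_v$ consists of the block of $v$ together with the paths assigned to it.

**Honeycomb hexagons.** The following is the embedding illustrated in Ref. [20]. Take $n=3a-1$. Number the columns of $\mathcal A_n$ by $c=1,\dots,2n$, and number the rows $r=1,2,\dots$ outward from the horizontal midline on both sides. Row $r$ contains columns $r$ through $2n+1-r$.

The hexagon consists of the points with $r\le a$ and $r\le c\le4a-r$. We keep all of its horizontal bonds, together with the vertical bonds that lead toward the midline from points with $c-r$ even. This is the honeycomb lattice in brick-wall form.

It remains to cover the complement. Rows with $r>a$ have even length and are covered horizontally. In a row with $r\le a$, we cover the $2(r-1)$ points immediately to the right of the hexagon horizontally. What is left is $4a+r-1\le c\le6a-1-r$. Each column of this region is an interval symmetric about the midline, so it has even length and is covered vertically.

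## Appendix B: Realization of Gate Operations

The gate in Eq. (7) is $R=e^{-i\theta Y}$, where $Y$ acts on the target, $\cos\theta=\sqrt{p_0}$ and $0\le\theta\le\pi/2$. Flipping all of the controls sends $\theta$ to $\pi/2-\theta$. Thus $\theta-\pi/4$ is an odd function of their Pauli operators:

$$\theta=\frac\pi4+\alpha_1Z_1+\alpha_2Z_2+\alpha_3Z_3+\alpha_0Z_1Z_2Z_3 .$$

Consequently $R$ is a product of five commuting rotations. Each is a $Y$ rotation of the target, conjugated by CNOT gates from the controls that appear in it. At most twelve CNOT gates are needed.

Every other gate in this paper acts on at most six qubits, and so also has a bounded decomposition into CNOT and single-qubit gates. In a Rydberg array one would store the qubits in hyperfine levels, and use the blockade for the entangling operations [25].

The classical calculation in Sec. IV B does not require high precision. Consider one edge of any ferromagnet, and let $q$ be the probability that its spins disagree when $x_e=1$. The expansion used below Eq. (11) shows that their correlation is nonnegative, so $q\le1/2$. At general $x_e$ the disagreement probability is $qx_e/(1-q+qx_e)$, whose derivative is at most $q/(1-q)\le1$.

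Changing $x_e$ by $\delta$ does not affect the distribution conditioned on agreement or disagreement. It therefore changes the full distribution by at most $\delta$ in total variation. The squared distance between two states of the form $\sum\sqrt P\,|\sigma\rangle$ is at most twice the total variation distance between their distributions.

Now round every $x$ and $y$ to accuracy $\delta$ within $[0,1]$ as it is computed, and use the rounded $y$ in the gates. Equation (8) holds exactly for the rounded honeycomb model. The coherent states of its two marginals lie within $O(n\sqrt\delta)$ of the stored Ising states on $T_m$ and $T_{m-1}$. Unitary gates do not amplify earlier errors, so the total error is $O(n^2\sqrt\delta)$. A final error $\epsilon$ therefore requires only $O(\log(n/\epsilon))$ bits per coupling.
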